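\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\Chi}{{\bf 1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact oracle inequalities with optimal remainders in a semimartingale regression model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic function is observed over $n$ periods in a semimartingale noise with unknown distribution. We aggregate $\nu$ weighted least squares estimates, prove non-asymptotic oracle inequalities with leading constant one, and find the best possible order of the remainder for three classes of disturbances. The order is $\nu/n$ under the fourth moment conditions of Konev and Pergamenshchikov. It is $\sqrt{\nu}/n$ under a conditional second moment assumption which involves no stationarity and no parametric model. It is $(\ln\nu)/n$ for Ornstein--Uhlenbeck processes with arbitrary mean reversion, driven by an arbitrary square integrable L\'evy martingale. For the last class we also show that the Pinsker constant is determined by the Brownian component alone, and we attain it adaptively.
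\end{abstract}

\noindent{\sl Keywords}: Aggregation; Exact oracle inequality; Martingale noise; Robust risk; Pinsker constant.

\medskip
\noindent{\sl AMS Subject Classifications}: 62G08, 62G05, 62C20

\section{Introduction}

Suppose that we observe the process
\begin{equation}\label{model}
\dd y_t=S(t)\,\dd t+\dd\xi_t,\qquad 0\le t\le n,\quad y_0=0,
\end{equation}
where $S\in{\cal L}_2[0,1]$ is an unknown $1$-periodic function and $\xi$ is a semimartingale with unknown distribution $Q$. The usual basic assumption is that
\begin{equation}\label{basic}
\E\int_0^n f\,\dd\xi=0,\qquad \E\Big(\int_0^n f\,\dd\xi\Big)^2\le\sigma_Q\int_0^n f^2\,\dd t
\end{equation}
for non-random $f$. The quadratic risk of an estimate $\wh S$ and its robust risk over a family $\cQ$ are
$$
\cR_Q(\wh S,S)=\E\,\|\wh S-S\|^2,\qquad \cR^*(\wh S,S)=\sup_{Q\in\cQ}\cR_Q(\wh S,S),
$$
with the norm of ${\cal L}_2[0,1]$. Given $\nu$ weighted least squares estimates $(\wh S_\gamma)_{\gamma\in\Gamma}$, one wants to do almost as well as the best of them.

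Konev and Pergamenshchikov \cite{KP09}, \cite[Theorems 3.1--3.3]{KP} constructed a model selection procedure whose risk is at most
\begin{equation}\label{old}
\frac{1+3\rho-2\rho^2}{1-3\rho}\,\min_{\gamma\in\Gamma}\cR_Q(\wh S_\gamma,S)+\frac{C_Q\,\nu}{\rho(1-3\rho)\,n},\qquad 0<\rho<\frac13,
\end{equation}
plus the cost of estimating the variance. They imposed fourth moment conditions on the Fourier coefficients of the noise, and checked them for Ornstein--Uhlenbeck processes with compound Poisson jumps and bounded parameters. The method was later extended to discrete data \cite{KP15}, semi-Markov noise \cite{BBP}, infinite L\'evy measures \cite{BCP} and shrinkage estimates \cite{PP18}; see the survey \cite{PP17}. These extensions keep a leading constant greater than one and require at least four moments. For the Ornstein--Uhlenbeck--L\'evy noise, \cite{PP18} assumes eight moments and lets both $\nu$ and the mean reversion grow more slowly than any power of $n$.

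Much more is known for Gaussian noise. Leung and Barron \cite{LB}, Dalalyan and Salmon \cite{DS} and Bellec \cite{Be} obtained {\sl exact} oracle inequalities, with leading constant one and a remainder proportional to $\ln\nu$; see \cite{Pe} for convex and linear aggregation. Bellec also treats sub-Gaussian errors. Exact inequalities of this order require mixing the estimates, since no selection rule satisfies them \cite[Section 3]{Be}. Polynomial remainders for empirical risk minimization under moment conditions were studied in \cite{MG}.

It is natural to ask whether the Gaussian result extends to the model \eqref{model}. We show that the leading constant one does extend, while the optimal remainder depends on the class of the noise:
\begin{center}
\begin{tabular}{l|c}
class of disturbances & optimal remainder\\ \hline
fourth moment conditions of \cite{KP} & $\nu/n$\\
conditional second moments & $\sqrt{\nu}/n$\\
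Ornstein--Uhlenbeck--L\'evy, finite variance & $(\ln\nu)/n$
\end{tabular}
\end{center}
Each upper bound is matched by a lower bound over all estimates. The second line is the main result. It needs neither higher moments nor knowledge of the noise level, and the remainder tends to zero as soon as $\nu=o(n^2)$. The third line concerns the principal example of \cite{KP} and holds without any bound on the mean reversion or the jump intensity.

Section~\ref{s:cl} describes the three classes. Section~\ref{s:ag} constructs the procedures and states the results. Section~\ref{s:no} collects the properties of the noise used in Section~\ref{s:pr} to prove the oracle inequalities. The lower bounds are proved in Section~\ref{s:lo}, and Section~\ref{s:ef} deals with asymptotic efficiency. Auxiliary proofs are in the Appendix. Throughout, $C$ denotes absolute constants, which we do not try to optimize.

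\section{Classes of disturbances}\label{s:cl}

Let $\phi_1=1$, $\phi_{2k}(t)=\sqrt2\cos2\pi kt$, $\phi_{2k+1}(t)=\sqrt2\sin2\pi kt$. We identify a function with its Fourier coefficients, and in particular $S$ with $\theta=(\theta_j)_{j\ge1}$. For sequences, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the scalar product and the norm of $l_2$, products are coordinatewise, and $\#(x)$ is the number of non-zero coordinates. We agree that $x/|x|=0$ for $x=0$. Put
$$
X_i=\Big(\int_{i-1}^i\phi_j\,\dd y\Big)_{j\ge1},\qquad
\wh\theta=\frac1n\sum_{i=1}^nX_i,\qquad \xi_{j,n}=\sqrt n\,(\wh\theta_j-\theta_j).
$$
The first class is that of \cite{KP}.

\medskip\noindent
{\bf C)} {\it The relations \eqref{basic} hold and, for some $\varsigma_Q>0$, the following quantities are finite:}
\begin{align*}
{\bf L}_1&=\sup\Big\{\Big|\sum_jx_j(\E\xi_{j,n}^2-\varsigma_Q)\Big|:\ \max_j|x_j|\le1,\ \#(x)\le n\Big\},\\
{\bf L}_2&=\sup\Big\{{\rm Var}\sum_jx_j\xi_{j,n}^2:\ |x|\le1,\ \#(x)\le n\Big\}.
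\end{align*}

The second class is defined by a conditional version of \eqref{basic} on each period, up to a drift which averages out.

\medskip\noindent
{\bf M)} {\it One has $X_i=\theta+b_i+\varepsilon_i$, where $(b_i)$ and $(\varepsilon_i)$ are adapted to a filtration $(\cF_i)$, and for some $\sigma>0$}
$$
\E\big(\la x,\varepsilon_i\ra\,|\,\cF_{i-1}\big)=0,\quad
\E\big(\la x,\varepsilon_i\ra^2\,|\,\cF_{i-1}\big)\le\sigma|x|^2,\quad
\E\,|b_{i+1}+\dots+b_{i+k}|^2\le\sigma k
$$
{\it for all admissible $i,k$ and all finitely supported $x$.}

\medskip
For example, consider the equation
\begin{equation}\label{ou}
\dd\xi_t=-c\,\xi_t\,\dd t+\dd u_t,\qquad \xi_0=0,\quad c\ge0.
\end{equation}

\begin{proposition}\label{p:ex}
Let $u$ be any square integrable martingale with $\dd\la u\ra_t\le\varrho^*\dd t$. Then, for every $c\ge0$, the process \eqref{ou} satisfies {\bf M)} with $\sigma=4\varrho^*$.
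\end{proposition}

The proof is in the Appendix. Thus {\bf M)} allows stochastic volatility and jump intensities depending on time and on the past. The third class is narrower.

\medskip\noindent
{\bf OU)} {\it The noise obeys \eqref{ou} with $u=\varrho w+z$, where $\varrho\ge0$, $w$ is a Brownian motion, and $z$ is an independent purely discontinuous L\'evy martingale such that $\varrho^*=\E u_1^2<\infty$.}

\medskip
Here $c$, $\varrho$ and the L\'evy measure are unknown and otherwise unrestricted.

\section{Aggregation}\label{s:ag}

Let $\Gamma$ be a set of $\nu\ge2$ finitely supported sequences with values in $[0,1]$, and let $\mu=\max_{\gamma\in\Gamma}\#(\gamma)$. The weighted least squares estimates are $\wh S_\gamma=\gamma\wh\theta$.

All our procedures have the same form. We take an observed sequence $Y$, equal to $\wh\theta$ unless stated otherwise, and statistics $T(\gamma,\gamma')=-T(\gamma',\gamma)$ which estimate $\la(\gamma-\gamma')Y,\theta\ra$. Set
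$$
B(\gamma,\gamma')=|\gamma Y|^2-|\gamma'Y|^2-2T(\gamma,\gamma')+\tfrac12|(\gamma-\gamma')Y|^2 .
$$
Every finite symmetric game has a symmetric mixed equilibrium \cite{Na}. Hence there is a probability vector $p$ on $\Gamma$ such that
\begin{equation}\label{nash}
\max_{\gamma'}\sum_\gamma p_\gamma B(\gamma,\gamma')\le\sum_{\gamma,\gamma'}p_\gamma p_{\gamma'}B(\gamma,\gamma').
\end{equation}
We take the lexicographically smallest solution, which is a Borel function of $B$, and define
\begin{equation}\label{agg}
S_*=\sum_{\gamma\in\Gamma}p_\gamma\,\gamma Y .
\end{equation}

\begin{lemma}\label{l:agg}
For every $\gamma_0\in\Gamma$ one has $|S_*-\theta|^2\le|\gamma_0Y-\theta|^2+\max_\gamma\Phi(\gamma,\gamma_0)$, where, with $D=\gamma-\gamma_0$,
$$
\Phi(\gamma,\gamma_0)=2T(\gamma,\gamma_0)-2\la DY,\theta\ra-\tfrac12|DY|^2 .
$$
\end{lemma}

\begin{proof}
By antisymmetry, the right-hand side of \eqref{nash} equals $v=\sum_\gamma p_\gamma|\gamma Y-S_*|^2$. Therefore
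$$
|S_*-\theta|^2=\sum_\gamma p_\gamma|\gamma Y-\theta|^2-v\le\sum_\gamma p_\gamma\big(|\gamma Y-\theta|^2-B(\gamma,\gamma_0)\big).
$$
The last bracket equals $|\gamma_0Y-\theta|^2+\Phi(\gamma,\gamma_0)$.
\end{proof}

If $T(\gamma,\gamma')=t(\gamma)-t(\gamma')$, then \eqref{agg} is the $Q$-aggregate of \cite{DRZ,Be}, and the lemma is essentially Proposition~3.2 of \cite{Be}. The form \eqref{nash} allows a separate statistic for each pair, as in selection by tests \cite{Bi} and in median-of-means tournaments \cite{LM}.

\subsection{Fourth moment conditions}

Let $\wh\sigma_n$ be any estimate of $\varsigma_Q$, and take
$T(\gamma,\gamma')=\sum_j(\gamma_j-\gamma'_j)(\wh\theta_j^2-\wh\sigma_n/n)$.

\begin{theorem}\label{t:C}
Assume {\bf C)} and $\mu\le n$. Then
$$
\cR_Q(S_*,S)\le\min_{\gamma\in\Gamma}\cR_Q(\wh S_\gamma,S)
+\frac{5\sigma_Q\nu+5{\bf L}_1+7\nu{\bf L}_2/\varsigma_Q+2\mu\,\E|\wh\sigma_n-\varsigma_Q|}{n}.
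$$
\end{theorem}

The hypotheses are those of \cite[Theorem 3.1]{KP}. For every $\rho$, the corresponding four coefficients there are at least $24$, $48$, $24$ and $6$.

\subsection{Conditional second moments}\label{ss:M}

Under {\bf M)}, later periods can be used to check earlier ones, but not conversely. We therefore cut the end of the sample into windows of decreasing length and check each window against the next one. About $n/\sqrt\nu$ periods remain unchecked.

Let $n\ge56\sqrt\nu$, $m=[n/(56\sqrt\nu)]$ and $q=2^{12}$. Let $L\ge1$ be the largest integer with $7m(1+q+\dots+q^{L-1})\le n/8$. Put
$$
x_l=q^{L-l}\quad(0\le l\le L),\qquad n_L=n,\qquad n_{l-1}=n_l-7mx_l .
$$
The window $l$ consists of the periods $n_{l-1}<i\le n_l$. Define
$$
Y_l=\frac1{n_l}\sum_{i\le n_l}X_i,\qquad \lambda_l=1-\frac{n_{l-1}}{n_l},\qquad \Delta_l=Y_l-(1-\lambda_l)Y_{l-1}.
$$
Then $Y_L=\wh\theta$, and the choice of $L$ gives
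\begin{equation}\label{grid}
n_0\ge\frac{7n}8,\qquad \lambda_l\le\frac18,\qquad \lambda_l\le\frac{8mx_l}{n}\le q^{1-l},\qquad x_0\ge\frac{\sqrt\nu}2 .
\end{equation}
For $l<L$ split the window $l+1$ into seven consecutive groups of equal size. Let $M_l(v)$ be the median of the seven group means of $\la v,X_i\ra$; this is the median-of-means estimate of $\la v,\theta\ra$.

Put $d_l(\gamma,\gamma')=|(\gamma-\gamma')Y_l|$. For $1\le l<L$ let $N_l(\gamma)$ be the set of the $\min(\nu,x_l^{3/2})$ elements of $\Gamma$ nearest to $\gamma$ in the pseudometric $d_{l-1}+d_l$. It includes $\gamma$, and other ties are broken by a fixed order. Let $\bar\gamma$ be the arithmetic mean of $N_l(\gamma)$, and set
$$
t_l(\gamma)=\min\Big\{\la\gamma\Delta_l,Y_{l-1}\ra,\ \la\bar\gamma\Delta_l,Y_{l-1}\ra+M_l\big((\gamma-\bar\gamma)\Delta_l\big)\Big\}.
$$
For a pair $(\gamma,\gamma')$ with $D=\gamma-\gamma'$, we estimate $\la DY_l,\theta\ra$ recursively. Start with $T_0=M_0(DY_0)$. For $1\le l<L$ apply the first rule that fits:
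\begin{itemize}
\item[(i)] if $d_l(\gamma,\gamma')<\frac12d_{l-1}(\gamma,\gamma')$, then $T_l=M_l(DY_l)$;
\item[(ii)] if $\gamma\in N_l(\gamma')$ and $\gamma'\in N_l(\gamma)$, then $T_l=(1-\lambda_l)T_{l-1}+M_l(D\Delta_l)$;
\item[(iii)] otherwise $T_l=(1-\lambda_l)T_{l-1}+t_l(\gamma)-t_l(\gamma')$.
\end{itemize}
Finally, put $T=T_L=(1-\lambda_L)T_{L-1}+\la D\Delta_L,Y_{L-1}\ra$. All these statistics are antisymmetric, and none of them uses $\sigma$.

\begin{theorem}\label{t:M}
Assume {\bf M)} and $n\ge56\sqrt\nu$. Then, for every $S\in{\cal L}_2[0,1]$,
$$
\cR_Q(S_*,S)\le\min_{\gamma\in\Gamma}\cR_Q(\wh S_\gamma,S)+C\,\frac{\sigma\sqrt\nu}{n}.
$$
\end{theorem}

\subsection{Ornstein--Uhlenbeck noise}

Under {\bf OU)} the trajectory determines $\varrho^2=[y]^c_1$. For $j\ge2$ it also determines
$$
Z_{i,j}=\int_{i-1}^i\phi_j\,\dd z=\lim_{k\to\infty}\sum_{i-1<t\le i}\phi_j(t)\,\Delta y_t\,\Chi_{\{|\Delta y_t|>1/k\}}\quad\mbox{a.s.},
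$$
because $\int_0^1\phi_j\,\dd t=0$ cancels the compensator. This cancellation was used in \cite{BCP} to delete large jumps when $c=0$; see \cite{GLM} for jump filtering in parametric models. For $c>0$ the jumps also enter the drift, and we remove their effect with an estimate of $c$.

Put $Z_{i,1}=0$ and $Z=n^{-1}\sum_iZ_i$. Identify each pair of coordinates $(x_{2k},x_{2k+1})$ with $x_{2k}-{\rm i}x_{2k+1}$. Let $G_c$ and $K_c$ be the operators which annihilate the first coordinate and multiply the $k$th pair by
$$
\frac1{c+2\pi{\rm i}k}\qquad\mbox{and}\qquad\frac{2\pi{\rm i}k}{c+2\pi{\rm i}k},
$$
respectively. Take the first $i\in\{1,\dots,n-1\}$ for which the sequence
$$
x_1=0,\qquad x_j=\int_0^1\phi_j(t)\,(y_{t+i}-y_{t+i-1})\,\dd t\quad(j\ge2)
$$
is not zero, and define
\begin{equation}\label{chat}
\wh c=\frac{\varrho^2-\la x,\,X_{i+1}-X_i-Z_{i+1}+Z_i\ra}{|x|^2},
\end{equation}
where the series is summed by pairs. If there is no such $i$, put $\wh c=0$. Now set
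$$
\wt\theta=\wh\theta-K_{\wh c}Z,\qquad s_1(c)=0,\qquad
s_{2k}(c)=s_{2k+1}(c)=\frac{\varrho^2}{n}\,\frac{4\pi^2k^2}{c^2+4\pi^2k^2},
$$
and $T(\gamma,\gamma')=\la DY,\wt\theta\ra-\sum_jD_js_j(\wh c)$ with $D=\gamma-\gamma'$.

\begin{theorem}\label{t:OU}
Assume {\bf OU)} and $n\ge2$. Then, for every $S\in{\cal L}_2[0,1]$,
$$
\cR_Q(S_*,S)\le\E\min_{\gamma\in\Gamma}\|\wh S_\gamma-S\|^2+\frac{600\,\varrho^2\ln\nu+C\varrho^*}{n}.
$$
The aggregate $\wt S_*$ built with $Y=\wt\theta$ satisfies the same inequality with $\gamma\wt\theta$ in place of $\wh S_\gamma$.
\end{theorem}

\begin{remark}
Taking the supremum over $Q\in\cQ$ in Theorems \ref{t:C}--\ref{t:OU} gives the same inequalities for the robust risk, with principal term $\min_\gamma\cR^*(\wh S_\gamma,S)$ and with the supremum of the remainder.
\end{remark}

\subsection{Optimality of the remainders}

Define the minimax remainder, with the infimum over all estimates, by
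$$
{\cal E}(\cQ,\Gamma)=\inf_{\wh S}\ \sup_{Q\in\cQ}\ \sup_S\Big(\cR_Q(\wh S,S)-\min_{\gamma\in\Gamma}\cR_Q(\wh S_\gamma,S)\Big).
$$

\begin{theorem}\label{t:low}
There are absolute constants $c_0>0$ and $\nu_0$ with the following property. For all $\sigma>0$ and $\nu\ge\nu_0$, each statement below holds for some set $\Gamma$ of cardinality $\nu$.
\begin{itemize}
\item[{\rm(a)}] Let $n\ge\nu$, and let $\cQ$ be defined by {\bf C)} with $\sigma_Q=\varsigma_Q=\sigma$, ${\bf L}_1=0$, ${\bf L}_2\le34\sigma^2$. Then ${\cal E}(\cQ,\Gamma)\ge\sigma\nu/n$ and $\mu=\nu$.
\item[{\rm(b)}] Let $n\ge56\sqrt\nu$, and let $\cQ$ be defined by {\bf M)} with $b_i=0$. Then ${\cal E}(\cQ,\Gamma)\ge c_0\sigma\sqrt\nu/n$ and $\mu\le\nu^2$.
\item[{\rm(c)}] Let $\cQ$ consist of the law of $\sqrt\sigma\,w$. Then ${\cal E}(\cQ,\Gamma)\ge c_0\sigma(\ln\nu)/n$ and $\mu=1$.
\end{itemize}
\end{theorem}

Part (c) is classical (cf.\ \cite[Proposition 2.1]{Be}) and is included for completeness. The noise constructed in (b) is a martingale at integer times only. We do not determine the optimal remainder for the smaller class of continuous time martingales, to which Theorem~\ref{t:M} also applies.

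\section{Properties of the noise}\label{s:no}

In the first two lemmas we assume {\bf M)} and use the notation of Section~\ref{ss:M}. All sequences are restricted to the union of the supports of the weights, and
$$
h=\sigma/m\le112\,\sigma\sqrt\nu/n .
$$

\begin{lemma}\label{l:val}
For $0\le l<L$ there is a random variable $\beta_l\ge0$ with $\E\beta_l^2\le Ch/x_l$ and the following property. For each $\cF_{n_l}$-measurable vector $v$ there is $\eta\ge0$ such that
$$
|M_l(v)-\la v,\theta\ra|\le|v|(\eta+\beta_l),\qquad \E(\eta^6\,|\,\cF_{n_l})\le C(h/x_l)^3 .
$$
\end{lemma}

\begin{proof}
Let $\beta_l$ be the largest norm of the seven group means of $b_i$. Let $\eta$ be the median of the absolute values of the seven group means of $\la v/|v|,\varepsilon_i\ra$. Given the past before its group, each of the latter means has second moment at most $s=qh/x_l$. If $\eta>t$, four of them exceed $t$ in absolute value. Successive conditioning gives $\Pb(\eta>t\,|\,\cF_{n_l})\le35(s/t^2)^4$, and it remains to integrate.
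\end{proof}

Fix $\gamma_0\in\Gamma$. Write $D=\gamma-\gamma_0$, $d_l=d_l(\gamma,\gamma_0)$ and
$$
W_l(\gamma)=\la D\Delta_l,Y_{l-1}-\theta\ra .
$$
The function $W_l$ is affine in $\gamma$.

\begin{lemma}\label{l:win}
For $1\le l\le L$ there are non-negative $\cF_{n_l}$-measurable variables $(\omega_\gamma)_{\gamma\in\Gamma}$ and $\chi_l$ such that, for all $\gamma\in\Gamma$,
\begin{equation}\label{win}
|W_l(\gamma)|\le d_{l-1}\omega_\gamma+\omega_\gamma^2+\chi_l,\qquad d_l\ge\tfrac34d_{l-1}-\omega_\gamma .
\end{equation}
Moreover, $\sum_\gamma\E\omega_\gamma^2\le Chx_l$ and $\E\chi_l\le Ch\sqrt{\lambda_l}$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_l$, $e=Y_{l-1}-\theta$ and $g=\Delta_l-\lambda\theta$. Thus $n_lg$ is the sum of $b_i+\varepsilon_i$ over the window $l$. With $u=D\theta/|D\theta|$ and $u'=DY_{l-1}/|DY_{l-1}|$ define
$$
\alpha_\gamma=|\la u,e\ra|+|\la u,De\ra|,\qquad
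\zeta_\gamma=\big|\la De/|De|,g\ra\big|+|\la Du',g\ra| .
$$
Since $u$ is not random, $\E\alpha_\gamma^2\le C\sigma/n$. The two directions in $\zeta_\gamma$ are $\cF_{n_{l-1}}$-measurable and have norm at most one. Separating $\varepsilon_i$ from $b_i$, we get $\zeta_\gamma\le\zeta^0_\gamma+\beta$, where $\beta$ does not depend on $\gamma$ and
$$
\E\big((\zeta_\gamma^0)^2\,|\,\cF_{n_{l-1}}\big)\le C\lambda\sigma/n,\qquad \E\beta^2\le C\lambda\sigma/n .
$$
Next, $|D\theta|=\la u,DY_{l-1}-De\ra\le d_{l-1}+\alpha_\gamma$, so $|De|\le2d_{l-1}+\alpha_\gamma$. It follows that
\begin{align*}
|W_l(\gamma)|&\le\lambda(d_{l-1}+\alpha_\gamma)\alpha_\gamma+(2d_{l-1}+\alpha_\gamma)\zeta_\gamma,\\
d_l&\ge\la u',DY_l\ra\ge(1-\lambda)d_{l-1}-\lambda(d_{l-1}+\alpha_\gamma)-\zeta_\gamma .
\end{align*}
This proves \eqref{win} with $\omega_\gamma=\sqrt\lambda\,\alpha_\gamma+2\zeta_\gamma$ and $\chi_l=\max_\gamma\alpha_\gamma\zeta_\gamma$. By \eqref{grid} and $\nu m^2\le n^2$, we have $\sum_\gamma\E\omega_\gamma^2\le C\nu\lambda\sigma/n\le Chx_l$. Finally,
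$$
\E\chi_l\le\Big(\sum_\gamma\E(\alpha_\gamma\zeta^0_\gamma)^2\Big)^{1/2}+\Big(\E\beta^2\sum_\gamma\E\alpha_\gamma^2\Big)^{1/2}\le C\sqrt{\nu\lambda}\,\frac\sigma n\le Ch\sqrt\lambda .
$$
\end{proof}

Now assume {\bf OU)}, and put $\psi(c)=\sum_{k\ge1}2/(c^2+4\pi^2k^2)$. We have $\psi(c)\le1/12$, and comparison with an integral gives $1/(2c)-2/c^2\le\psi(c)\le1/(2c)$ for $c>0$. Hence
\begin{equation}\label{psi}
\psi(c)+|c\,\psi(c)-1/2|\le C/(1+c).
\end{equation}
Write $\phi=(\phi_j)_{j\ge2}$, so that $|G_c\phi(0)|^2=\psi(c)$. If $\dd\upsilon_t=-c\upsilon_t\dd t+\dd v_t$ on $[0,N]$ with integer $N$, pathwise integration by parts gives
\begin{equation}\label{parts}
\int_0^N\phi\,\upsilon\,\dd t=G_c\Big(\int_0^N\phi\,\dd v-(\upsilon_N-\upsilon_0)\,\phi(0)\Big).
\end{equation}

\begin{proposition}\label{p:ou}
Under {\bf OU)}, for $n\ge2$,
$$
\wh\theta=\theta+K_cZ+\zeta+\wh r,\qquad \wt\theta=\theta+\zeta+\wt r .
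$$
Here the $\zeta_j$ are independent ${\cal N}(0,s_j(c))$ variables, independent of $z$, and
$$
\E|\wh r|^2+\E|\wt r|^2+\E\sum_j\Big(\sqrt{s_j(\wh c)}-\sqrt{s_j(c)}\Big)^2\le C\varrho^*/n .
$$
\end{proposition}

\begin{proof}
By \eqref{ou} and \eqref{parts}, $\int_0^n\phi\,\dd\xi=K_c\int_0^n\phi\,\dd u+c\,\xi_nG_c\phi(0)$. Take $\zeta=(\varrho/n)K_c\int_0^n\phi\,\dd w$. It has the stated law, since $K_c$ acts on each pair as a multiple of a rotation. Including the first coordinate, $|\wh r|^2=\xi_n^2(1+c^2\psi(c))/n^2$. As $\E\xi_n^2\le\varrho^*\min(n,1/(2c))$, we get $\E|\wh r|^2\le2\varrho^*/n$.

Further, $\wt r=\wh r+(K_c-K_{\wh c})Z$. On the $k$th pair the multiplier of $K_c-K_{\wh c}$ has modulus at most $|\wh c-c|/|c+2\pi{\rm i}k|$. So it suffices to bound
$$
\E\,(\wh c-c)^2\big(|G_cZ|^2+\varrho^2\psi(c)/n\big).
$$
The second factor is a function of $z$ with mean $\varrho^*\psi(c)/n$. Lemma~\ref{l:c} of the Appendix and \eqref{psi} complete the proof.
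\end{proof}

\section{Proofs of the oracle inequalities}\label{s:pr}

In the first two proofs $\gamma_0$ is a non-random minimizer of $\cR_Q(\wh S_\gamma,S)$.

\subsection{Proof of Theorem \ref{t:C}}

Put $\vartheta=\sqrt n\,\theta$ and $x=2D-D^2/2$, so that $|x_j|\le\frac52|D_j|$. Expanding the squares gives
\begin{align*}
n\Phi(\gamma,\gamma_0)={}&\Big[\sum_j(2-D_j)D_j\vartheta_j\xi_{j,n}-\frac{|D\vartheta|^2}2\Big]
+\Big[\sum_jx_j(\xi_{j,n}^2-\E\xi_{j,n}^2)-\frac{\varsigma_Q|D|^2}2\Big]\\
&+\sum_jx_j(\E\xi_{j,n}^2-\varsigma_Q)+2(\varsigma_Q-\wh\sigma_n)\sum_jD_j .
\end{align*}
The support of $D$ splits into two sets of at most $n$ elements. Hence the second line is at most $5{\bf L}_1+2\mu|\wh\sigma_n-\varsigma_Q|$. The sums in the two brackets have second moments at most $9\sigma_Q|D\vartheta|^2$ and $\frac{25}2{\bf L}_2|D|^2$. Since $(a-b)_+\le a^2/(4b)$ for $b>0$, the positive parts of the brackets have means at most $\frac92\sigma_Q$ and $\frac{25}4{\bf L}_2/\varsigma_Q$. We sum these two bounds over $\gamma$ and apply Lemma~\ref{l:agg}. \qed

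\subsection{Proof of Theorem \ref{t:M}}

Put $\kappa_l=x_l^{-1/4}/4$, so that $\kappa_L=1/4$ and $\kappa_{l-1}=\kappa_l/8$. Define
$$
E_l(\gamma)=T_l(\gamma,\gamma_0)-\la DY_l,\theta\ra,\qquad U_l=\max_\gamma\big(E_l(\gamma)-\kappa_ld_l^2\big)\ge0 .
$$
Since $\max_\gamma\Phi(\gamma,\gamma_0)=2U_L$, it suffices to prove that $\E U_L\le Ch$.

\medskip\noindent{\it The initial segment.}
Lemma~\ref{l:val} gives $E_0(\gamma)\le d_0(\eta_\gamma+\beta_0)$, whence $U_0\le(\max_\gamma\eta_\gamma^2+\beta_0^2)/\kappa_0$. By the sixth moment bound and \eqref{grid},
\begin{equation}\label{U0}
\E U_0\le Cx_0^{1/4}\nu^{1/3}h/x_0\le Ch .
\end{equation}

\medskip\noindent{\it The windows $1\le l<L$.}
The sets $N_l(\gamma)$ are $\cF_{n_l}$-measurable. Let $\eta_\gamma$ now be the largest of the variables given by Lemma~\ref{l:val} for the three vectors $DY_l$, $D\Delta_l$ and $(\gamma-\bar\gamma)\Delta_l$. With $\omega_\gamma$ from Lemma~\ref{l:win}, put
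$$
\Xi=\max_{\gamma\in\Gamma}\omega_\gamma^{1/2}\eta_\gamma^{3/2}+\max_{\gamma\in N_l(\gamma_0)}\eta_\gamma^2+x_l^{-3/2}\sum_{\gamma\in\Gamma}\omega_\gamma^2+\beta_l^2 .
$$
Conditioning on $\cF_{n_l}$, we bound the mean of the first term by
$$
\Big(\sum_\gamma\E\,\omega_\gamma^2\eta_\gamma^6\Big)^{1/4}\le C\big(hx_l\cdot h^3x_l^{-3}\big)^{1/4},
$$
and the mean of the second by $C(x_l^{3/2})^{1/3}h/x_l$. Thus $\E\,\Xi\le Chx_l^{-1/2}$. Note also that
\begin{equation}\label{min}
\min(\omega_\gamma,\eta_\gamma)\le\sqrt\Xi\qquad\mbox{for all }\gamma\in\Gamma .
\end{equation}
We claim that
\begin{equation}\label{rec}
U_l\le U_{l-1}+3\chi_l+C\,\Xi/\kappa_l .
\end{equation}
Fix $\gamma$ and consider the rule applied to the pair $(\gamma,\gamma_0)$.

Under rule (i), the second inequality in \eqref{win} gives $d_l\le2\omega_\gamma$. If $\eta_\gamma\le\omega_\gamma$, then $d_l\eta_\gamma\le d_l\sqrt\Xi$. Otherwise $d_l\eta_\gamma\le2\omega_\gamma\eta_\gamma\le2\Xi$. In both cases
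$$
E_l(\gamma)\le d_l(\eta_\gamma+\beta_l)\le2d_l\sqrt\Xi+2\Xi\le\kappa_ld_l^2+C\,\Xi/\kappa_l .
$$

Under rules (ii) and (iii) we have $d_{l-1}\le2d_l$, and hence $\delta:=d_{l-1}+d_l\le3d_l$. Write $E_l(\gamma)=(1-\lambda_l)E_{l-1}(\gamma)+I$. The first term is at most $U_{l-1}+\kappa_{l-1}d_{l-1}^2\le U_{l-1}+\kappa_ld_l^2/2$. It is therefore enough to show that
\begin{equation}\label{incr}
I\le C\big(\delta\sqrt\Xi+\Xi\big)+3\chi_l .
\end{equation}
We shall use that $|(\gamma'-\gamma'')\Delta_l|\le(d_{l-1}+d_l)(\gamma',\gamma'')$ for every pair. Under rule (ii), $\gamma\in N_l(\gamma_0)$, and so $I\le\delta(\eta_\gamma+\beta_l)\le2\delta\sqrt\Xi$.

Under rule (iii), one of $\gamma,\gamma_0$ lies outside the neighbourhood of the other. In particular, the neighbourhoods have exactly $x_l^{3/2}$ elements, and one of $N_l(\gamma)$, $N_l(\gamma_0)$ has radius at most $\delta$. By the triangle inequality the other has radius at most $2\delta$. So both lie within distance $3\delta$ of $\gamma_0$. Averaging \eqref{win} over them, we get
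\begin{equation}\label{cent}
\max\big(|W_l(\bar\gamma)|,|W_l(\bar\gamma_0)|\big)\le3\delta\sqrt\Xi+\Xi+\chi_l .
\end{equation}
Put $V(\gamma)=M_l((\gamma-\bar\gamma)\Delta_l)-\la(\gamma-\bar\gamma)\Delta_l,\theta\ra$. The bounds on the radii, together with $\gamma_0\in N_l(\gamma_0)$, give
\begin{equation}\label{V}
|V(\gamma)|\le2\delta(\eta_\gamma+\beta_l),\qquad |V(\gamma_0)|\le4\delta\sqrt\Xi .
\end{equation}
By the definition of $t_l$,
\begin{align*}
I&=\min\{W_l(\gamma),\,W_l(\bar\gamma)+V(\gamma)\}-\min\{0,\,W_l(\bar\gamma_0)+V(\gamma_0)\}\\
&\le\min\{|W_l(\gamma)|,|V(\gamma)|\}+|W_l(\bar\gamma)|+|W_l(\bar\gamma_0)|+|V(\gamma_0)| .
\end{align*}
By \eqref{min}, either $|W_l(\gamma)|\le\delta\sqrt\Xi+\Xi+\chi_l$ or $|V(\gamma)|\le4\delta\sqrt\Xi$. With \eqref{cent} and \eqref{V} this proves \eqref{incr}, and hence \eqref{rec}.

\medskip\noindent{\it The last window.}
Here $E_L=(1-\lambda_L)E_{L-1}+W_L$ and $\kappa_{L-1}=1/32$. By \eqref{win},
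$$
E_L(\gamma)\le U_{L-1}+\frac{d_{L-1}^2}{16}+9\omega_\gamma^2+\chi_L,\qquad d_{L-1}^2\le4(d_L^2+\omega_\gamma^2).
$$
So $U_L\le U_{L-1}+10\sum_\gamma\omega_\gamma^2+\chi_L$, and the sum has mean at most $Ch$ because $x_L=1$. Combining this with \eqref{U0}, \eqref{rec} and \eqref{grid}, we obtain
$$
\E U_L\le Ch\Big(1+\sum_{l=1}^L\big(\sqrt{\lambda_l}+x_l^{-1/4}\big)\Big)\le Ch .
$$
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{t:OU}}

We follow the Gaussian argument of \cite{Be}, conditionally on $z$, and absorb the perturbations. For both choices of $Y$, Proposition~\ref{p:ou} gives $Y=\vartheta+\zeta+r$, where $\vartheta$ is a function of $z$ and $r\in\{\wh r,\wt r\}$. Put $F=DY$, $F_0=D(\vartheta+\zeta)$, $s_j=s_j(c)$ and $\epsilon_j=\sqrt{s_j(\wh c)}-\sqrt{s_j}$. Then
$$
\Phi=2\la F,\zeta+\wt r\ra-2\sum_jD_js_j(\wh c)-\tfrac12|F|^2 .
$$
We use the inequalities
\begin{gather*}
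2\la F,\wt r\ra\le\tfrac14|F|^2+4|\wt r|^2,\qquad |F|^2\ge\tfrac12|F_0|^2-|r|^2,\\
2\la Dr,\zeta\ra\le\tfrac1{32}|D\zeta|^2+32|r|^2,\qquad 2|D_j|\,|s_j(\wh c)-s_j|\le\tfrac1{32}D_j^2s_j+130\,\epsilon_j^2 .
\end{gather*}
They give $\Phi\le A_1+A_2+C(|\wh r|^2+|\wt r|^2+|\epsilon|^2)$, where
\begin{align*}
A_1&=\sum_j\Big(\big(2-\tfrac14D_j\big)D_j\vartheta_j\zeta_j-\tfrac18D_j^2\vartheta_j^2\Big),\\
A_2&=\sum_j\Big(\big(2D_j-\tfrac3{32}D_j^2\big)(\zeta_j^2-s_j)-\tfrac1{16}D_j^2s_j\Big).
\end{align*}
If $\varrho=0$, both sums are non-positive. Otherwise put $t=n/(150\varrho^2)$, so that $ts_j\le1/150$. A standard normal variable $g$ satisfies $\ln\E e^{ag}=a^2/2$, and $\ln\E e^{a(g^2-1)}\le2a^2$ for $|a|\le1/4$. Hence $\E(e^{tA_i}\,|\,z)\le1$ for $i=1,2$. By Jensen's inequality,
$$
\E\max_{\gamma,\gamma_0}A_i\le t^{-1}\ln\nu^2=300\varrho^2(\ln\nu)/n .
$$
It remains to apply Lemma~\ref{l:agg}, which holds for all $\gamma_0$ simultaneously, and Proposition~\ref{p:ou}. \qed

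\section{Lower bounds}\label{s:lo}

\subsection{Proof of Theorem \ref{t:low}\,(a)}

By scaling, let $\sigma=1$. Split the first $\nu^2$ indices into $\nu$ blocks of size $\nu$, and let $\Gamma$ consist of their indicators. Let $\zeta$ have independent symmetric coordinates $\pm2$ on one uniformly chosen block, and vanish elsewhere.

A Wiener process is the sum of $n^{-1/2}\sum_{j\le\nu^2}g_j\int_0^t\phi_j\,\dd s$, with a standard normal vector $g$, and a process independent of $g$. Define $Q$ by replacing $g$ with $\sqrt{1-4/\nu}\,g+\zeta$, where $\zeta$ is independent of the rest. For $\nu\ge5$ this law is equivalent to the Wiener measure, so it is the law of a semimartingale. It has the same mean and covariance, so $\sigma_Q=\varsigma_Q=1$ and ${\bf L}_1=0$.

Given the chosen block $B$, the $\xi_{j,n}^2$ are independent with variances at most $18$. The conditional mean of $\sum_jx_j\xi_{j,n}^2$ is a constant plus $4\sum_{j\in B}x_j$, and the latter has second moment at most $16|x|^2$. Thus ${\bf L}_2\le34$.

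Take the prior $\theta=\zeta'/\sqrt n$, where $\zeta'$ is an independent copy of $\zeta$. The observations depend on $(\zeta,\zeta')$ only through $\zeta+\zeta'$. By symmetry, the Bayes risk of any estimate is at least $\E|\zeta-\zeta'|^2/(4n)=2\nu/n$. The indicator of the block carrying $\theta$ has risk $\nu/n$. \qed

\begin{remark}
With five blocks of size $n$, the same argument gives ${\cal E}\ge\sigma$. So \eqref{basic} alone, even with ${\bf L}_1=0$, allows no remainder tending to zero.
\end{remark}

\subsection{Proof of Theorem \ref{t:low}\,(b)}

We construct two types of noise. In one, a rare late shock reveals the signal. In the other, a frequent late shock shows a false signal and looks the same.

Let $d=\nu-1\ge900$, $m=\lceil n/\sqrt d\,\rceil$, $\Lambda=\sigma/(400m)$ and $\delta^2=\Lambda/d$. Take $d$ disjoint blocks of $d$ indices. Let $\gamma_0$ equal $1/10$ on all the blocks and zero elsewhere. For $1\le k\le d$, obtain $\gamma_k$ from $\gamma_0$ by putting zeros on the block $k$. Outside the blocks the signal and the noise vanish. Once the vectors $X_i$ are defined, the noise is the finite variation process $\dd\xi_t=\sum_j(X_{i,j}-\theta_j)\phi_j(t)\,\dd t$, $i-1<t\le i$.

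\medskip\noindent{\it One block.}
Call a period late if $i>n-m$. Put
$$
a_i=9n+i,\qquad q_i^1=\frac3m\,\Chi_{\{i>n-m\}},\qquad q_i^0=\frac{q_i^1}{d}\le\frac1{10n},
$$
and define $h_i\in[0,1/a_i]$ by $q_i^0+(1-q_i^0)h_i=1/a_i$. For a block of type $s\in\{0,1\}$ take the following independent variables:
\begin{itemize}
\item $\theta_j$ and $\theta_j'$, uniform on $\{-\delta,\delta\}$;
\item times $\tau_j\in\{1,\dots,n,\infty\}$ with $\Pb(\tau_j=i\,|\,\tau_j\ge i)=h_i$;
\item a shock time $\kappa\in\{1,\dots,n,\infty\}$ with $\Pb(\kappa=i\,|\,\kappa\ge i)=q_i^s$.
\end{itemize}
Put $\tau_j^*=\min(\tau_j,\kappa)$. Let $v_j=\theta'_j$ if $s=1$ and $\kappa\le\min(\tau_j,n)$, and let $v_j=\theta_j$ otherwise. Define
$$
X^\circ_{i,j}=v_j\big(a_i\Chi_{\{\tau_j^*=i\}}+\Chi_{\{\tau_j^*<i\}}\big),\qquad
\Theta_j=\frac1{10n}\sum_{i=1}^nX^\circ_{i,j}=v_j\Chi_{\{\tau_j^*\le n\}} .
$$
Set $X_i=X_i^\circ$, except in the late periods of type $1$, where
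$$
X_i=X_i^\circ+10m\,\iota_i\big(\theta-\E(X_i^\circ\,|\,\cF_{i-1})\big).
$$
Here the $\iota_i$ are further independent Bernoulli variables with mean $1/(10m)$. The field $\cF_i$ is generated by $\theta$ and by $X_k^\circ$, $\iota_k$, $\Chi_{\{\kappa=k\}}$ for $k\le i$.

\medskip\noindent{\it Verification of {\bf M)}.}
The choice of $h_i$ and the correction give $\E(X_i\,|\,\cF_{i-1})=\theta$. Let $|x|=1$ and condition on $\cF_{i-1}$. If $\kappa<i$, then $\la x,X_i^\circ\ra$ has variance zero. Otherwise we condition further on $\Chi_{\{\kappa=i\}}$.

Without a shock the coordinates are independent, and the variance is at most $a_i^2\delta^2h_i\le10n\delta^2$. For type $0$, the vector is determined when the shock occurs, and the variance of the conditional mean is at most $q_i^0a_i^2\Lambda\le300n^2\delta^2/m$. For type $1$, the signs $\theta'_j$ contribute at most $q_i^1a_i^2\delta^2\le300n^2\delta^2/m$, and the variance of the conditional mean is at most $\Lambda$, since $a_ih_i\le1$. The coordinates of $\E(X_i^\circ\,|\,\cF_{i-1})$ lie in $[-\delta,\delta]$, so the correction adds at most $40m\Lambda$. As $n^2\le m^2d$, the total is at most
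$$
10n\delta^2+300n^2\delta^2/m+\Lambda+40m\Lambda\le342\,m\Lambda\le\sigma .
$$
Hence, for each fixed $\theta$, independent blocks of arbitrary types define a noise satisfying {\bf M)} with $b_i=0$.

\medskip\noindent{\it Comparison of the two types.}
Let $t$ be an estimate of one block of $\theta$, based on the observations in that block and on an independent randomization. Write $\E_s$ for the expectation under type $s$, including the prior, and put
$$
r_0=\E_0|t-\theta|^2-\E_0|\Theta-\theta|^2,\qquad r_1=\E_1|t-\theta|^2-\Lambda .
$$
Under type $0$ the vector $\Theta$ coincides with $\gamma_0\wh\theta$ on the block and is the posterior mean of $\theta$. So $r_0=\E_0|t-\Theta|^2\ge0$.

Under type $1$ let $A$ be the event that $\kappa\le n$ and $\iota_i=0$ in all late periods. Then $\Pb_1(A)\ge0.9(1-e^{-3})\ge0.85$. Also $\Pb(\tau_j=\infty)\ge\prod_{i\le n}(1-1/a_i)=0.9$. On $A\cap\{\tau_j=\infty\}$ we have $\Theta_j=\theta'_j$, and therefore
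$$
\E_1|\Theta-\theta|^2\Chi_A\ge0.85\cdot0.9\cdot2\Lambda\ge\tfrac32\Lambda .
$$
Given $\kappa=i$, the array $X^\circ$ has the same law under both types. Moreover, $\Pb_1(\kappa=i)\le d\,\Pb_0(\kappa=i)$ for $i\le n$, and $X=X^\circ$ on $A$. Hence $\E_1|t-\Theta|^2\Chi_A\le d\,r_0$. From $|t-\theta|^2\ge\frac45|\Theta-\theta|^2-4|t-\Theta|^2$ we conclude that
\begin{equation}\label{trade}
r_1+4d\,r_0\ge\Lambda/5 .
\end{equation}

\medskip\noindent{\it All the blocks.}
Let $\Pi_0$ be the prior on $(S,Q)$ under which the blocks are independent and of type $0$. Let $\Pi_k$ differ from it in that the block $k$ has type $1$. For an estimate $\wh S$, let $R_k$ be the $\Pi_k$-average of $\cR_Q(\wh S,S)-\cR_Q(\wh S_{\gamma_k},S)$.

We apply \eqref{trade} to the block $k$ of $\wh S$. The other blocks serve as the randomization, and they have the same law under $\Pi_0$ and $\Pi_k$. Denote the resulting quantities by $r_0^{(k)}$ and $r_1^{(k)}$. Then $R_0\ge\sum_kr_0^{(k)}$. Also $R_k\ge r_1^{(k)}$, because under $\Pi_k$ the estimate $\wh S_{\gamma_k}$ is the posterior mean on every other block. Thus
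$$
\frac1d\sum_{k=1}^dR_k+4R_0\ge\frac\Lambda5,
$$
and $\max_{0\le k\le d}R_k\ge\Lambda/25\ge c_0\sigma\sqrt\nu/n$. \qed

\subsection{Proof of Theorem \ref{t:low}\,(c)}

Let $\Gamma$ consist of the indicators of the indices $j\le\nu$, and consider the signals $\delta\phi_j$ with $\delta^2=\sigma(\ln\nu)/(2n)$. For each of them the oracle risk is at most $\sigma/n$, and the Kullback--Leibler divergence from pure noise is $(\ln\nu)/4$. By Fano's inequality, for $\nu\ge16$ any rule identifying $j$ has average error probability at least $1/2$. The signals are at mutual distance $\sqrt2\,\delta$, so every estimate has maximal risk at least $\delta^2/4=\sigma(\ln\nu)/(8n)$. This gives the claim for large $\nu_0$. \qed

\section{Robust asymptotic efficiency}\label{s:ef}

For an integer $k\ge1$ and $r>0$, let $W_r^k$ be the set of $k$ times continuously differentiable periodic functions with $\sum_{i=0}^k\|S^{(i)}\|^2\le r$. Put $\varphi_n=n^{2k/(2k+1)}$ and
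$$
P_k(v)=\big((2k+1)r\big)^{1/(2k+1)}\Big(\frac{vk}{(k+1)\pi}\Big)^{2k/(2k+1)} .
$$
Pinsker's theorem \cite{Pi} states that, for $\xi=\sqrt v\,w$, the minimax risk over $W_r^k$ is $(P_k(v)+o(1))/\varphi_n$.

As in \cite{KP}, we use a grid of Pinsker weights. Let $\Gamma$ consist of the sequences
$$
\gamma_j=\big(1-(2[j/2]/N)^\beta\big)_+,\qquad \beta\in\{1,\dots,[\ln n]\},\quad N=(1+1/\ln n)^i\le n,
$$
where $i=0,1,\dots$ Then $\nu=O(\ln^3n)$. For $\beta=k$, $S\in W_r^k$ and $v\ge0$,
\begin{equation}\label{pin}
|(1-\gamma)\theta|^2+\frac vn|\gamma|^2\le\frac r{(\pi N)^{2k}}+\frac vn\Big(1+\frac{2k^2N}{(k+1)(2k+1)}\Big).
\end{equation}
The minimum of the right-hand side over the grid is $(P_k(v)+o(1))/\varphi_n$.

Suppose that all laws in $\cQ$ satisfy {\bf M)} with a fixed $\sigma$, and \eqref{basic} with $\sigma_Q\le v$. By \eqref{pin}, the procedure of Theorem~\ref{t:M} satisfies
$$
\limsup_{n\to\infty}\varphi_n\sup_{S\in W_r^k}\cR^*(S_*,S)\le P_k(v).
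$$
It is therefore robust efficient whenever $\cQ$ contains the law of $\sqrt v\,w$, and no fourth moments are needed. Under {\bf OU)} we can also drop the assumption that $\cQ$ contains a Wiener law.

\begin{theorem}\label{t:eff}
Let $\cQ$ be any non-empty family of processes satisfying {\bf OU)}, not depending on $n$, with $\sup_\cQ\varrho^*<\infty$. Put $v=\sup_\cQ\varrho^2$. Then, for all $k$ and $r$,
$$
\lim_{n\to\infty}\varphi_n\sup_{S\in W_r^k}\cR^*(\wt S_*,S)=\lim_{n\to\infty}\varphi_n\inf_{\wh S}\sup_{S\in W_r^k}\cR^*(\wh S,S)=P_k(v).
$$
\end{theorem}

The upper bound in \cite{KP} is $P_k(\sup_\cQ\varrho^*)$. For a single law with jumps, the constant above is smaller by the factor $(\varrho^2/\varrho^*)^{2k/(2k+1)}$. This gain uses the continuous observation of the trajectory.

\begin{proof}
By Proposition~\ref{p:ou} and Minkowski's inequality,
$$
\big(\E|\gamma\wt\theta-\theta|^2\big)^{1/2}\le\big(|(1-\gamma)\theta|^2+v|\gamma|^2/n\big)^{1/2}+C(\varrho^*/n)^{1/2}.
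$$
The upper bound follows from \eqref{pin} and Theorem~\ref{t:OU}.

For the lower bound we may assume $v>0$. Fix $Q\in\cQ$ with $\varrho>0$, and reveal $z$ to the statistician. The process $y^\circ_t=y_t+c\int_0^ty_s\,\dd s-z_t$ is independent of $z$, determines $y$ together with $z$, and satisfies
$$
\dd y_t^\circ=({\cal A}S)(t)\,\dd t+\varrho\,\dd w_t,\qquad ({\cal A}S)(t)=S(t)+c\int_0^tS(s)\,\dd s .
$$
Fix $\epsilon>0$. Integration is a compact operator, so there is $J\ge1$ such that $\|{\cal A}S\|^2\le(1+\epsilon)\|S\|^2$ on the subspace $\theta_1=\dots=\theta_J=0$. Restrict $S$ and ${\cal A}$ to this subspace. Then ${\cal A}S$ is periodic, and $y^\circ$ is equivalent to observing ${\cal A}\theta$ in white noise of variance $\varrho^2/n$.

This observation can be simulated from an observation of $\theta$ in white noise of variance $\varrho^2/((1+\epsilon)n)$. Indeed, apply ${\cal A}$ and add an independent Gaussian noise with covariance $(\varrho^2/n)(I-{\cal A}{\cal A}^*/(1+\epsilon))$. In the white noise model, setting $J$ coordinates to zero lowers the minimax risk over $W_r^k$ by at most $J\varrho^2/n$. Pinsker's theorem thus gives the lower bound $P_k(\varrho^2/(1+\epsilon))$. Let $\epsilon\to0$ and take the supremum over $Q$.
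\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{p:ex}}

For $c=0$ take $b_i=0$. For $c>0$ and $f\in{\cal L}_2[0,1]$, solving \eqref{ou} from the time $i-1$ gives
$$
\int_0^1f(t)\,\dd\xi_{i-1+t}=\la f,b_i\ra+\int_0^1\Big(f(s)-c\int_s^1e^{-c(t-s)}f(t)\,\dd t\Big)\dd u_{i-1+s},
$$
where $b_i(t)=-c\,e^{-ct}\xi_{i-1}$. By Young's inequality the integrand has norm at most $2\|f\|$. This proves the conditions on $\varepsilon_i$. Since $0\le\E\xi_i\xi_{i'}\le e^{-c|i-i'|}\varrho^*/(2c)$, we also have
$$
\E|b_{i+1}+\dots+b_{i+k}|^2\le\frac{c(1-e^{-2c})}2\cdot\frac{k\varrho^*}{2c}\cdot\frac{1+e^{-c}}{1-e^{-c}}\le k\varrho^* .
$$
This proves the proposition. \qed

\subsection{Estimation of the mean reversion}

\begin{lemma}\label{l:c}
Assume {\bf OU)} and $n\ge2$. If $\varrho>0$, then $\E\big((\wh c-c)^2\,|\,z\big)\le C(1+c)$. If $\varrho=0$, then almost surely $\wh c=c$ or $Z=0$.
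\end{lemma}

\begin{proof}
The process $\upsilon_t=\xi_{t+i}-\xi_{t+i-1}$ differs from $y_{t+i}-y_{t+i-1}$ by a constant. Put $Z'=Z_{i+1}-Z_i$. For each fixed $i$, \eqref{ou} and \eqref{parts} give, in the coordinates $j\ge2$,
$$
X_{i+1}-X_i-Z'=-cx+\sqrt2\varrho\,g,\qquad x=G_c\big(\sqrt2\varrho\,g+Z'-(\upsilon_1-\upsilon_0)\phi(0)\big),
$$
where $g$ is a standard normal sequence independent of $z$.

Let $\varrho=0$. If $x\ne0$ for some $i$, then $\wh c=c$. Otherwise $\Delta z_{t+1}=\Delta z_t$ for all non-integer $t\in(0,n-1)$. Almost surely no jump occurs at an integer time and no two jumps are at distance one. So $z$ has no jumps on $[0,n]$, and $Z=0$.

Let $\varrho>0$. Take $i=1$ and condition on $z$. Let $H$ be the span of $G_cZ'$ and $G_c\phi(0)$, which both belong to $l_2$. Then $x=\sqrt2\varrho\,(G_cg+f)$ with a random $f\in H$. Let $V$ be the distance from $G_cg$ to $H$, so that
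$$
0<V\le\min\big(|G_cg+f|,\,|G_cg|\big)\quad\mbox{a.s.}
$$
In particular, \eqref{chat} does use $i=1$. Summation by pairs gives $\la G_cg,g\ra=c|G_cg|^2$, whence
$$
\wh c-c=\frac{1/2-c|G_cg|^2-\la f,g\ra}{|G_cg+f|^2}.
$$
Expanding $f$ in an orthonormal basis of $H$ shows that the series $\la f,g\ra$ converges and that $|\la f,g\ra|\le|f|\,\chi$, where $\chi^2$ is chi-square with at most two degrees of freedom. Since $|f|\le|G_cg+f|+|G_cg|$, we obtain
\begin{equation}\label{ratio}
|\wh c-c|\le V^{-2}\Big(\big|1/2-c|G_cg|^2\big|+2\chi\,|G_cg|\Big).
\end{equation}
The variable $|G_cg|^2$ has mean $\psi(c)$, and $c|G_cg|^2$ has variance at most $2\psi(c)$. By \eqref{psi} and the equivalence of moments of Gaussian quadratic polynomials, the bracket in \eqref{ratio} has $L_4$-norm at most $C(1+c)^{-1/2}$.

Finally, put $k_0=\lceil c\rceil+6$. On the first $k_0$ pairs the singular values of $G_c$ are at least $1/(7k_0)$. The vectors supported on these pairs and orthogonal to $H$ form a space of dimension $N\ge2k_0-2\ge10$. Projecting onto it, we see that $(7k_0V)^2$ stochastically dominates $\chi_N^2$. Since $\E(\chi_N^2)^{-4}=\prod_{i=1}^4(N-2i)^{-1}$, the $L_4$-norm of $V^{-2}$ is at most $Ck_0\le C(1+c)$. H\"older's inequality in \eqref{ratio} completes the proof.
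\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} V. Barbu, S. Beltaief and S. Pergamenchtchikov. Robust adaptive efficient estimation for semi-Markov nonparametric regression models. arXiv:1604.04516.

\bibitem{Be} P. C. Bellec. Optimal bounds for aggregation of affine estimators. {\it Ann. Statist.} {\bf 46} (2018), 30--59.

\bibitem{BCP} S. Beltaief, O. Chernoyarov and S. Pergamenchtchikov. Model selection for the robust efficient signal processing observed with small L\'evy noise. arXiv:1611.07378.

\bibitem{Bi} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 42} (2006), 273--325.

\bibitem{DRZ} D. Dai, P. Rigollet and T. Zhang. Deviation optimal learning using greedy $Q$-aggregation. {\it Ann. Statist.} {\bf 40} (2012), 1878--1905.

\bibitem{DS} A. Dalalyan and J. Salmon. Sharp oracle inequalities for aggregation of affine estimators. {\it Ann. Statist.} {\bf 40} (2012), 2327--2355.

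\bibitem{GLM} A. Gloter, D. Loukianova and H. Mai. Jump filtering and efficient drift estimation for L\'evy-driven SDE's. arXiv:1603.05290.

\bibitem{KP09} V. Konev and S. Pergamenchtchikov. Non-parametric estimation in a semimartingale regression model. Part 1. Oracle inequalities. arXiv:0909.3151.

\bibitem{KP} V. Konev and S. Pergamenshchikov. Efficient robust nonparametric estimation in a semimartingale regression model. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48} (2012), 1217--1244. Theorem numbers refer to arXiv:1010.3366.

\bibitem{KP15} V. Konev and S. Pergamenshchikov. Robust model selection for a semimartingale continuous time regression from discrete data. {\it Stochastic Process. Appl.} {\bf 125} (2015), 294--326.

\bibitem{LB} G. Leung and A. Barron. Information theory and mixing least-squares regressions. {\it IEEE Trans. Inform. Theory} {\bf 52} (2006), 3396--3410.

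\bibitem{LM} G. Lugosi and S. Mendelson. Risk minimization by median-of-means tournaments. {\it J. Eur. Math. Soc.} {\bf 22} (2020), 925--965.

\bibitem{MG} C. Mitchell and S. van de Geer. Optimal oracle inequalities for model selection. arXiv:0806.4140.

\bibitem{Na} J. Nash. Non-cooperative games. {\it Ann. of Math.} {\bf 54} (1951), 286--295.

\bibitem{PP17} E. Pchelintsev and S. Pergamenshchikov. Oracle inequalities for the stochastic differential equations. arXiv:1712.06454.

\bibitem{PP18} E. Pchelintsev and S. Pergamenshchikov. Adaptive model selection method for a conditionally Gaussian semimartingale regression in continuous time. arXiv:1811.05319.

\bibitem{Pe} J. Peng. Optimal rates for aggregation of affine estimators. arXiv:2609.07166.

\bibitem{Pi} M. S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. {\it Problems Inform. Transmission} {\bf 16} (1980), 120--133.

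\end{thebibliography}

\end{document}
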